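\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbb S}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[A short proof of the sharp total-curvature bound]{A short proof of the sharp total-curvature bound for complete minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For a complete connected minimal immersion $M^n\to\R^{n+p}$ with
$n\ge3$, J.~Zhou recently found a sharp lower bound for
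$\int_M|A|^n\dd\mu$ involving the ends and the Betti numbers of $M$.
We give a short proof that needs no description of the ends. A convex
perturbation makes the height functions proper, so the ordinary Morse
inequalities apply, and dominated convergence then removes the
perturbation. We also show that only planes and catenoids attain the
bound, and we recover Zhou's gap theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Consider a complete connected minimal immersion $i:M^n\to\R^{n+p}$
with second fundamental form $A$. Its total scalar curvature is the
scale-invariant integral $\int_M|A|^n\dd\mu$. Anderson \cite{Anderson}
described the ends of $M$ when this integral is finite, and proved that
$M$ is flat when it is small. Ni \cite{Ni} and Seo \cite{Seo} gave
explicit smallness conditions.

On a closed submanifold, curvature integrals control topology through
the critical points of height functions. This is the method of Chern
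and Lashof \cite{ChernLashof}, which Shiohama and Xu \cite{ShiohamaXu}
refined to one index at a time. J.~Zhou \cite{Zhou} carried it over to
minimal submanifolds and obtained Theorem~\ref{main1} below. Since
height functions are not proper, that proof first writes each end as a
graph over a limiting plane. It then identifies the low sublevel sets
and develops relative Morse theory for noncompact sublevels.
L.~Zhang \cite{Zhang} proved a related unweighted bound by Morse
homology on a compact core with boundary, starting from the $C^2$
asymptotics of the ends \cite{Anderson,DingZhang}. Our aim is to show
that none of this analysis at infinity is needed: properness of the
immersion is enough.

Write $e$ for the number of ends of $M$ and $b_k=\dim H_k(M;\Z_2)$.
For $1\le k\le n-1$ put
\begin{equation}\label{eq:constants}
 c_{n,k}=n^{n/2}\Bigl(\frac{n-k}{k}\Bigr)^{n/2-k},\qquad
 \gamma_n=c_{n,1}\Vol(\Sn^n)=\frac{[n(n-1)]^{n/2}}{n-1}\Vol(\Sn^n).
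\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{Zhou}}]\label{main1}
Let $n\ge3$ and $p\ge1$. Every complete connected minimal immersion
$i:M^n\to\R^{n+p}$ with empty boundary and finite total scalar
curvature satisfies
\begin{equation}\label{eq:main}
 \int_M|A|^n\dd\mu\ge\gamma_n(b_1+e-1)
 +\Vol(\Sn^n)\Bigl[\sum_{2\le k<n/2}c_{n,k}b_k
 +\tfrac12n^{n/2}b_{n/2}\Bigr],
\end{equation}
where the last term is omitted for odd $n$. The bound is sharp for
each $n$ and $p$.
\end{theorem}

\begin{remark}
Sharpness has the same meaning as in \cite{Zhou}: the catenoid gives
equality in every codimension, so $\gamma_n$ cannot be increased.
Proposition~\ref{prop:equality} adds that there is no other nonflat
case of equality.
\end{remark}

The gap theorem follows as an application.

\begin{theorem}[{\cite[Theorem 1.2]{Zhou}}]\label{main2}
For $i$ as in Theorem~\ref{main1}, the image $i(M)$ is an affine
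$n$-plane when $\int_M|A|^n\dd\mu<\gamma_n$. It is a catenoid in an
affine $(n+1)$-plane when $\int_M|A|^n\dd\mu=\gamma_n$.
\end{theorem}

The proof replaces the height $\ip ax$, for $|a|<1$, by
\[
 \ip ax+\sqrt{R^2+|x|^2}-R .
\]
This function has compact sublevels. For generic $a$ and large $R$
the maximum principle gives it a local minimum on each end, and the
usual Morse inequalities then yield $b_1+e-1$ critical points of index
one. The main observation is that, at a critical point of positive
index, the convex part of the Hessian is controlled by the second
fundamental form. The average number of such points is therefore an
integral dominated by a multiple of $|A|^n$, uniformly in $R$, and we
can let $R\to\infty$. The limit is estimated by two elementary
inequalities taken from \cite{Zhou}, whose proofs we include.

Section~\ref{sec:prelim} recalls properness and the Morse inequalities.
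Section~\ref{sec:morse} contains the new argument, and
Section~\ref{sec:algebra} derives \eqref{eq:main} from it.
Section~\ref{sec:rigidity} treats the catenoid, the case of equality
and Theorem~\ref{main2}.

\section{Preliminaries}\label{sec:prelim}
From now on $i$ is as in Theorem~\ref{main1} and $N=n+p$. We abbreviate
$i(x)$ to $x$, and assume that $i(o)=0$ for some $o\in M$. The shape
operator of $v\in N_xM$ is given by $\ip{S_vX}{Y}=\ip{A(X,Y)}{v}$. We
use $|\cdot|$ for the Hilbert--Schmidt norm and $\|\cdot\|$ for the
operator norm, so that $\|S_v\|\le|S_v|\le|v||A|$. The restriction to
$M$ of a smooth function $F$ on $\R^N$ has
\begin{equation}\label{eq:restriction}
 \nabla F=(DF)^\top,\qquad
 \nabla^2F(X,Y)=D^2F(X,Y)+\ip{A(X,Y)}{DF}.
\end{equation}
Put $h_a(x)=\ip ax$. Taking traces, and using minimality and $n\ge3$,
we get
\begin{equation}\label{eq:laplace}
 \Delta h_a=0,\qquad \Delta|x|^2=2n,\qquad
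 \Delta\frac1{|x|}=\frac{3|x^\top|^2-n|x|^2}{|x|^5}\le0\quad(x\ne0).
\end{equation}
In particular $M$ is noncompact.

\subsection{Finite total curvature and properness}
The following fact is due to Anderson \cite{Anderson}. For completeness
we recall a proof, which combines point selection in the manner of
\cite{ChoiSchoen} with the geodesic computation in \cite[\S2.1]{BJM}.

\begin{proposition}\label{prop:proper}
Let $s=d_M(o,\cdot)$. Then $s|A|\to0$ as $s\to\infty$, and $i$ is proper.
\end{proposition}

\begin{proof}
Suppose that $s_j=s(x_j)\to\infty$ and $s_j|A|(x_j)\ge4\delta>0$.
Let $B_j$ be the closed intrinsic ball of radius $s_j/2$ about $x_j$,
put $d_j=s_j/2-d_M(x_j,\cdot)$, and let $y_j$ maximize $d_j|A|$ on
$B_j$. Then $d_j(y_j)|A|(y_j)\ge2\delta$, and $|A|\le2|A|(y_j)$ within
distance $d_j(y_j)/2$ of $y_j$. Rescale so that $|A|(y_j)=1$. Now
$|A|\le2$ on the $\delta$-ball about $y_j$, so this ball contains the
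graph of a function $u$ over a tangent disc of fixed radius, with a
uniform $C^2$ bound. Schauder estimates for the minimal surface system
$g^{\alpha\beta}(Du)\,\partial_\alpha\partial_\beta u=0$ give a uniform
interior $C^{2,1/2}$ bound. Hence $|A|\ge1/2$ over a smaller disc of
fixed radius. By scale invariance $\int_{B_j}|A|^n\dd\mu$ is bounded
away from zero. This is impossible, because $B_j\subset\{s\ge s_j/2\}$
and $|A|^n$ is integrable.

Choose $T$ with $s|A|\le1/2$ on $\{s\ge T\}$. Along a unit-speed
minimizing geodesic $x(t)$ from $o$ we have $|x(t)|\le t$, so
\eqref{eq:restriction} gives $(|x|^2)''\ge2-2t|A|\ge1$ for $t\ge T$.
Since $(|x|^2)'(T)\ge-2T$, it follows that
$|x|^2\ge\frac12(s-T)^2-2T(s-T)$ on $\{s\ge T\}$. As $M$ is complete,
$i$ is proper.
\end{proof}

\subsection{The Morse inequalities}
Let $f$ be a Morse function on $M$ whose sublevels $\{f\le t\}$ are
compact, and let $m_k(f)$ be its number of critical points of index
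$k$. By \cite[Theorem 3.5]{Milnor}, $M$ is homotopy equivalent to a CW
complex with $m_k(f)$ cells of dimension $k$. Since $M$ is connected,
the cellular boundary map $\partial_1$ over $\Z_2$ has rank $m_0(f)-1$.
Its kernel has dimension at least $b_1$. Thus
\begin{equation}\label{eq:morse}
 m_k(f)\ge b_k,\qquad m_1(f)\ge b_1+m_0(f)-1 .
\end{equation}
Infinite values are allowed here. We do not assume in advance that $e$
or $b_k$ is finite.

\section{Morse theory of perturbed heights}\label{sec:morse}

\subsection{The perturbed Gauss map}
For $|a|<1$ and $R=1,2,\dots$, define
\[
 \phi_R(x)=\sqrt{R^2+|x|^2},\qquad f_{a,R}=h_a+\phi_R-R .
\]
Since $i$ is proper and $f_{a,R}\ge(1-|a|)|x|-R$, the sublevels of
$f_{a,R}$ in $M$ are compact. The Euclidean gradient of $\phi_R$, and
its Euclidean Hessian restricted to $T_xM$, are
\begin{equation}\label{eq:wP}
 w_R=\frac{x}{\phi_R},\qquad
 P_R=\frac1{\phi_R}\bigl(\mathrm{Id}-w_R^\top\otimes w_R^\top\bigr).
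\end{equation}
Note that $|w_R|<1$. As $R\to\infty$ we have $f_{a,R}\to h_a$,
$w_R\to0$ and $P_R\to0$, uniformly on compact sets.

We count critical points with the map
\[
 G_R:NM\to\R^N,\qquad G_R(x,v)=v-w_R(x),
\]
a variant of the endpoint map of \cite[\S6]{Milnor}; compare also
\cite{Brendle}. By \eqref{eq:restriction}, $x$ is critical for
$f_{a,R}$ exactly when $v=a+w_R(x)$ is normal, and the Hessian is then
$S_v+P_R$. So the critical points correspond bijectively to the points
of $G_R^{-1}(a)$.

Use the normal connection to identify $T_{(x,v)}NM$ with
$T_xM\oplus N_xM$. This gives $NM$ a metric with volume element
$\dd v\dd\mu$. The differential $dG_R$ is the identity on $N_xM$, and
for $X\in T_xM$ the tangential part of $dG_R(X)$ is $-(S_v+P_R)X$.
Therefore
\begin{equation}\label{eq:jacobian}
 |\det dG_R|=|\det(S_v+P_R)| .
\end{equation}
By Sard's theorem, for almost every $a$ in the unit ball all the
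functions $f_{a,R}$ are Morse.

\subsection{Minima on the ends}
The first step of the next proof is a version, for a single end, of
Omori's theorem on minimal submanifolds in cones \cite{Omori}. The
resulting minima play the role of the low sublevels in \cite{Zhou} and
of the boundary minima in \cite{Zhang}.

\begin{lemma}\label{lem:minima}
For almost every $a$ with $|a|<1$, we have
$\liminf_{R\to\infty}m_0(f_{a,R})\ge e$.
\end{lemma}

\begin{proof}
Let $r$ be a positive integer and $E$ an unbounded component of
$\{x\in M:|x|>r\}$. Its boundary is a nonempty compact subset of
$\{|x|=r\}$. We claim that
\[
 C_E=\{a\in\R^N:\ h_a\text{ is bounded below on }E\}
\]
has measure zero. If not, this convex set has an interior point $a$.
Perturbing $a$ in the $2N$ signed coordinate directions shows that
$h_a\ge\delta|x|-c$ on $E$, for some $\delta,c>0$. For $t>0$ the
function $|x|^{-1}+th_a$ therefore attains its minimum on
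$\overline E$. It is superharmonic by \eqref{eq:laplace}, so
\[
 |x|^{-1}+th_a\ge r^{-1}+t\min_{\partial E}h_a\quad\text{on }E .
\]
Letting $t\to0$ gives $|x|\le r$ on $E$, a contradiction.

There are countably many pairs $(r,E)$, so almost every $a$ in the unit
ball lies in no $C_E$ and makes every $f_{a,R}$ Morse. Fix such an $a$.
Each $E$ contains a point $y$ with $h_a(y)<\min_{\partial E}h_a$. For
all large $R$ the same inequality holds for $f_{a,R}$. The minimum of
$f_{a,R}$ on $\overline E$ is then attained inside $E$, at a critical
point of index zero. This proves the lemma, because by properness $e$
is the supremum over $r$ of the number of components $E$.
\end{proof}

\subsection{Counting critical points of positive index}
Fix a continuous radial function $\psi\ge0$ on $\R^N$ with integral one
and support in $\{|a|\le1/2\}$. For a symmetric operator $T$, let
$J_k(T)=|\det T|$ if $T$ has exactly $k$ negative eigenvalues, and let
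$J_k(T)=0$ otherwise. The function $J_k$ is continuous, since the index
can jump only where the determinant vanishes. For $1\le k\le n-1$ set
\[
 I_k=\int_M\int_{N_xM}J_k(S_v)\,\psi(v)\dd v\dd\mu .
\]

\begin{proposition}\label{prop:count}
We have $I_1\ge b_1+e-1$, and $I_k\ge b_k$ for $2\le k\le n-1$.
\end{proposition}

\begin{proof}
By \eqref{eq:jacobian} and the area formula for $G_R$,
\begin{equation}\label{eq:area}
 \int_{|a|<1}m_k(f_{a,R})\,\psi(a)\dd a
 =\int_M\int_{N_xM}J_k(S_v+P_R)\,\psi(v-w_R)\dd v\dd\mu .
\end{equation}
As $R\to\infty$, the integrand on the right tends pointwise to
$J_k(S_v)\psi(v)$. To dominate it, consider a point $(x,v)$ where it
is nonzero. There $|v-w_R|\le1/2$. Hence $|v|\le3/2$ and, since $v$ is
normal, $|w_R^\top|\le1/2$. By \eqref{eq:wP}, every eigenvalue of $P_R$
is then at least $\frac34\|P_R\|$. But $S_v+P_R$ has a negative
eigenvalue, because $k\ge1$. It follows that
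$\|S_v\|\ge\frac34\|P_R\|$, and so
\[
 \|S_v+P_R\|\le\tfrac73\|S_v\|\le4|A| .
\]
The integrand is thus at most
$(\max\psi)\,4^n|A|^n\,\mathbf 1_{\{|v|\le3/2\}}$, which is integrable
on $NM$ and independent of $R$. Dominated convergence on the right of
\eqref{eq:area} and Fatou's lemma on the left give
\[
 I_k\ge\int_{|a|<1}\liminf_{R\to\infty}m_k(f_{a,R})\,\psi(a)\dd a .
\]
Now apply \eqref{eq:morse} and Lemma~\ref{lem:minima}.
\end{proof}

\section{A pointwise inequality and proof of Theorem \ref{main1}}\label{sec:algebra}
The next lemma combines \cite[Lemmas 4.1 and 4.3]{Zhou}. Using the
weight $\psi$ lets us read off the constant from polar coordinates.

\begin{lemma}\label{lem:pointwise}
At every $x\in M$,
\begin{equation}\label{eq:pointwise}
 \sum_{k=1}^{n-1}c_{n,k}\int_{N_xM}J_k(S_v)\psi(v)\dd v
 \le\int_{N_xM}|S_v|^n\psi(v)\dd v\le\frac{2|A|^n}{\Vol(\Sn^n)} .
\end{equation}
If both are equalities and $A(x)\ne0$, then
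$A(X,Y)=\ip{S_\xi X}{Y}\xi$ for a unit normal $\xi$, and $S_\xi$ is
invertible with exactly two distinct eigenvalues.
\end{lemma}

\begin{proof}
Suppose that $S_v$ has $k$ negative and $\ell=n-k$ positive eigenvalues.
Its trace is zero, so the absolute values in the two groups have the
same sum $\sigma$. The inequalities between the quadratic, arithmetic
and geometric means of each group give
\[
 |S_v|^n\ge\Bigl(\frac{\sigma^2}{k}+\frac{\sigma^2}{\ell}\Bigr)^{n/2}
 =c_{n,k}\Bigl(\frac\sigma k\Bigr)^k\Bigl(\frac\sigma\ell\Bigr)^\ell
 \ge c_{n,k}|\det S_v| ,
\]
with equality exactly when each group is constant. If $S_v$ is singular,
every $J_k(S_v)$ vanishes. This proves the first inequality.

For the second we may assume $A(x)\ne0$. The quadratic form
$v\mapsto|S_v|^2$ is nonnegative with trace $|A|^2$. In suitable
orthonormal coordinates on $N_xM$ it equals
$|A|^2\sum_\alpha\tau_\alpha v_\alpha^2$, where $\tau_\alpha\ge0$ and
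$\sum_\alpha\tau_\alpha=1$. Convexity of $t\mapsto t^{n/2}$ gives
\begin{equation}\label{eq:jensen}
 |S_v|^n\le|A|^n\sum_\alpha\tau_\alpha|v_\alpha|^n .
\end{equation}
Write $\psi(a)=\chi(|a|^2)$. Polar coordinates in the first factor of
$\R^N=\R^{n+1}\times\R^{p-1}$ show that, for each $\alpha$,
\[
 1=\Vol(\Sn^n)\int_{\R^{p-1}}\int_0^\infty t^n\chi(t^2+|y|^2)\dd t\dd y
 =\frac{\Vol(\Sn^n)}2\int_{N_xM}|v_\alpha|^n\psi(v)\dd v .
\]
Integrating \eqref{eq:jensen} against $\psi$ gives the second inequality.

If two of the $\tau_\alpha$ are positive, then \eqref{eq:jensen} is
strict for almost every $v$, since $n>2$. So equality in the second
inequality forces $S_v=\ip v\xi S_\xi$ for a unit normal $\xi$.
Equality in the first then forces $S_\xi$ to be invertible, with a
single eigenvalue of each sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The substitution $v\mapsto-v$ shows that $I_k=I_{n-k}$, and
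$c_{n,k}=c_{n,n-k}$ by \eqref{eq:constants}. Integrating
\eqref{eq:pointwise} over $M$ therefore gives
\begin{equation}\label{eq:chain}
\begin{aligned}
 \int_M|A|^n\dd\mu&\ge\frac{\Vol(\Sn^n)}2\sum_{k=1}^{n-1}c_{n,k}I_k\\
 &=\Vol(\Sn^n)\Bigl[\sum_{1\le k<n/2}c_{n,k}I_k
 +\tfrac12n^{n/2}I_{n/2}\Bigr],
\end{aligned}
\end{equation}
with the last term omitted for odd $n$. Proposition~\ref{prop:count}
turns this into \eqref{eq:main}. Sharpness is verified in
\S\ref{sec:catenoid}.
\end{proof}

\section{Sharpness and rigidity}\label{sec:rigidity}

\subsection{The catenoid}\label{sec:catenoid}
Up to similarity, the catenoid in $\R^{n+1}\subset\R^{n+p}$ is
parametrized over $(-\frac\pi2,\frac\pi2)\times\Sn^{n-1}$ by
\[
 i(t,\theta)=\Bigl(r(t)\theta,\ \frac1{n-1}\int_0^tr(u)\dd u\Bigr),
 \qquad r(t)=(\cos t)^{-1/(n-1)} .
\]
This embedding is proper, hence complete. Its unit normal
$\nu=(-\theta\cos t,\sin t)$ is a diffeomorphism onto $\Sn^n$ minus two
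points. With $\kappa=r^{-1}\cos t$, differentiation gives
\[
 \partial_t\nu=(n-1)\kappa\,\partial_ti,\qquad
 d_\theta\nu=-\kappa\,d_\theta i .
\]
The principal curvatures are thus $-(n-1)\kappa,\kappa,\dots,\kappa$.
So $i$ is minimal, $|A|^n=c_{n,1}|\det d\nu|$, and
\[
 \int_M|A|^n\dd\mu=c_{n,1}\Vol(\Sn^n)=\gamma_n .
\]
Here $e=2$ and $b_k=0$ for $1\le k\le n/2$. Hence \eqref{eq:main} is an
equality for every $p$, which completes the proof of
Theorem~\ref{main1}.

\subsection{The case of equality and the proof of Theorem \ref{main2}}
We quote two known results, neither of which was used for
Theorem~\ref{main1}. The first is local. It takes the place of Schoen's
two-end theorem \cite{Schoen} in the argument of \cite{Zhou}.

\begin{theorem}[{do Carmo--Dajczer \cite[Corollary 4.4]{dCD}}]\label{thm:dcd}
Let $n\ge3$. A connected hypersurface of $\R^{n+1}$ with principal
curvatures $-(n-1)\kappa,\kappa,\dots,\kappa$, where $\kappa$ vanishes
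nowhere, is contained in a catenoid.
\end{theorem}

The second is the one-end theorem, which goes back to Anderson
\cite[Theorem 5.2]{Anderson} and Kasue--Sugahara \cite{KS}.

\begin{theorem}[{\cite[Theorem 1.2]{GP}}]\label{thm:one-end}
Let $n\ge3$. A connected properly immersed minimal $n$-submanifold of
$\R^N$ with one end, on which $|x||A|\to0$ as $|x|\to\infty$, is totally
geodesic.
\end{theorem}

In the next proof, the reduction of codimension follows
\cite[\S5.2]{Zhou} and the final continuation step follows
\cite[\S3]{TamZhou}.

\begin{proposition}\label{prop:equality}
Equality holds in \eqref{eq:main} if and only if $i$ is an isometry onto
an affine $n$-plane or onto a catenoid in an affine $(n+1)$-plane.
\end{proposition}

\begin{proof}
Both models give equality, and $A\equiv0$ gives a plane. Assume then
that equality holds and that $\{A\ne0\}$ has a component $U$. By
\eqref{eq:chain} and continuity, both inequalities in
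\eqref{eq:pointwise} are equalities everywhere. Locally on $U$ we can
therefore write $A(X,Y)=\ip{SX}{Y}\xi$ with $\xi$ a smooth unit normal.
Here $S$ has eigenvalues $-(n-k)\kappa$ and $k\kappa$, of multiplicities
$k$ and $n-k$, and $\kappa>0$ is smooth. The pair $\{k,n-k\}$ is
constant on $U$. The Codazzi equation splits into
\[
 (\nabla_XS)Y=(\nabla_YS)X,\qquad
 \ip{SY}{Z}\nabla^\perp_X\xi=\ip{SX}{Z}\nabla^\perp_Y\xi .
\]
Taking orthonormal eigenvectors $X$ and $Y=Z$ in the second identity
gives $\nabla^\perp\xi=0$. Thus $TM\oplus\R\xi$ is parallel in $\R^N$,
and $U$ lies locally in an affine $(n+1)$-plane.

If $X,Y$ are orthonormal eigenfields for the same eigenvalue $\lambda$,
the first identity gives
\[
 X\lambda=\ip{(\nabla_XS)Y}{Y}=\ip{(\nabla_YS)X}{Y}
 =\ip{(\lambda-S)\nabla_YX}{Y}=0 .
\]
If $2\le k\le n-2$, this applies to both eigenvalues and yields
$d\kappa=0$. Then $|A|$ is a positive constant on $U$, so $U$ is closed
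and $U=M$. This contradicts Proposition~\ref{prop:proper}. Hence one
multiplicity is $n-1$, and by Theorem~\ref{thm:dcd} an open subset of
$M$ is mapped into a catenoid $\mathcal C$.

Minimal immersions are real analytic, and $\mathcal C$ is a closed
analytic submanifold of $\R^N$. So $i(M)\subset\mathcal C$. By
completeness the local isometry $i:M\to\mathcal C$ is a covering. It has
one sheet because $\mathcal C$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that $\int_M|A|^n\dd\mu\le\gamma_n$ and that $i(M)$ is not an
affine $n$-plane. Since $|x|\le s$, Proposition~\ref{prop:proper} and
Theorem~\ref{thm:one-end} give $e\ge2$. The right side of
\eqref{eq:main} is then at least $\gamma_n$. So the integral equals
$\gamma_n$, equality holds in \eqref{eq:main}, and $i(M)$ is a catenoid
by Proposition~\ref{prop:equality}. Both assertions follow.
\end{proof}

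\end{document}
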